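\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}
\newcommand{\uL}{\mathbf{L}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\uR}{\mathbf{R}}
\newcommand{\uX}{\mathbf{X}}
\newcommand{\uY}{\mathbf{Y}}
\newcommand{\uZ}{\mathbf{Z}}
\newcommand{\uxi}{{\boldsymbol{\xi}}}
\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

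\begin{document}

\title[Parametric geometry of numbers and flags]
{Parametric geometry of numbers over a number field through flags of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}
Let $K$ be a number field and $w$ a place of $K$. Po\"els and Roy proved
that the successive minima maps of the points of $K_w^n$ coincide with the
$n$-systems, up to a uniformly bounded error. We give a short proof of this
theorem, based on heights of subspaces. The $n$-system of a point is read
off a convex polygon. The point attached to an $n$-system is obtained by
changing one member of a flag at a time, which is a problem in dimension two.

\subsection*{Keywords}
Parametric geometry of numbers, $n$-systems, number fields, heights of
subspaces, flags, successive minima.

\section{Introduction}
\label{sec:intro}

Much of what one wants to know about rational approximation to a unit vector
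$\uxi\in\bR^n$ is contained in the successive minima of the convex bodies
defined by $\norm{\ux}\le1$ and $|\ux\cdot\uxi|\le e^{-q}$, as $q\ge0$ varies.
Schmidt and Summerer \cite{SS2009,SS2013} showed that the logarithms of these
minima obey simple combinatorial rules, up to a bounded error. Roy
\cite{R2015} proved that they stay close to a function that obeys the rules
exactly, called an $n$-system, and that every $n$-system arises in this way.
There is an analogue over fields of rational functions, due to Roy and
Waldschmidt \cite{RW2017}. Over $\bQ$, the theory was extended to matrices by
Das, Fishman, Simmons and Urba\'nski \cite{DFSU2024}, and to arbitrary diagonal
flows by Solan \cite{So2021}.

The main theorem of Po\"els and Roy \cite[Theorem A]{PR2023} replaces $\bQ$ by
any number field $K$, and $\bR$ by any completion $K_w$. It implies that the
spectra of the usual exponents of approximation do not depend on $K$ or $w$.
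Their proof, the only one that we know of, occupies Sections 3 to 9 of
\cite{PR2023}. It relies in addition on Burger's adelic theory of compound
bodies \cite{Bu1993} and on the combinatorial approximation by rigid systems
from \cite{R2015}. Its hardest part is a recursive construction of bases over
a ring of $S$-integers, which must be kept almost orthogonal at several places
at once.

The goal of this paper is to prove the same theorem without compound bodies,
rigid systems, $S$-units or almost orthogonal bases. We use no result from
parametric geometry of numbers, so the case $K=\bQ$ is proved again along the
way. Besides the product formula, we quote three classical facts: Northcott's
theorem, the upper bound in the adelic form of Minkowski's second theorem, and
the compactness of the ad\`eles modulo $K$. The main simplification is that
we prescribe only the heights of the members of a flag. These are easy to
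control one at a time, and they turn out to determine the position of the
flag relative to $\uxi$.

Several ingredients come from earlier work. The polygon of Section
\ref{sec:points} is a variant of that of Stuhler \cite{St1976} and Grayson
\cite{Gr1984}; see \cite{BS2021} for general submodular functions. The use of
such polygons in parametric geometry of numbers, and of a concave correction
like $j(n-j)$ to absorb bounded errors, is borrowed from
\cite{DFSU2024,So2021}. Changing one member of a flag at a time is the basic
move of lattice reduction as presented by Lenstra \cite{Le2001}. As in
\cite{R2015,PR2023}, the point $\uxi$ is a limit of normals to rational
hyperplanes, and as in \cite{PR2023} we treat all places together by strong
approximation. What we believe to be new is the construction of Sections
\ref{sec:constr} and \ref{sec:converse}, and the use of a single rounding
lemma for both directions of the theorem.

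\section{Notation and main result}
\label{sec:results}

We fix a number field $K$ of degree $d$, a place $w$ of $K$, and an integer
$n\ge2$. The constants $c,c_0,c_1,c_2$, and those implied by $O$, $\ll$ and
$\asymp$, depend only on $K$, $w$ and $n$.

\subsection{Absolute values and heights}
For a place $v$ of $K$, let $|\ |_v$ be the absolute value on $K_v$ that
extends the usual real or $p$-adic one on $\bQ$. Put $d_v=[K_v:\bQ_v]$ and
$\kappa_v=d_v/d$. Then $\sum_{v\mid\infty}\kappa_v=1$, and
$\prod_v|a|_v^{\kappa_v}=1$ for $a\in K^*$. On $K_v^m$, the norm
$\norm{\ }_v$ is the euclidean norm if $v\mid\infty$ and the maximum norm
otherwise. Exterior powers are normed through Pl\"ucker coordinates. For a
non-zero element $\uX$ of $K^n$ or of one of its exterior powers, put
$H(\uX)=\prod_v\norm{\uX}_v^{\kappa_v}\ge1$. For a subspace $V$ of $K^n$ with
basis $(\ux_1,\dots,\ux_j)$, put
\[
 h(V)=\log H(\ux_1\wedge\cdots\wedge\ux_j),
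\]
with $h(0)=0$. By Northcott's theorem, only finitely many subspaces have
$h(V)$ below a given bound. A \emph{flag} is a chain
$V_0\subset\cdots\subset V_n$ of subspaces of $K^n$ with $\dim V_j=j$.

\subsection{Two dual families of minima}
Let $\uxi\in K_w^n$ be non-zero. What follows is attached to the line
$K_w\uxi$, so we always normalize $\norm{\uxi}_w=1$. For non-zero
$\ux\in K^n$, put
\[
 D_\uxi(\ux)=H(\ux)\Big(\frac{|\ux\cdot\uxi|_w}{\norm{\ux}_w}\Big)^{\kappa_w}
 \et
 D^*_\uxi(\ux)=H(\ux)\Big(\frac{\norm{\ux\wedge\uxi}_w}{\norm{\ux}_w}\Big)^{\kappa_w},
\]
where $\ux\cdot\uy=\sum x_iy_i$. For $q\ge0$ and $1\le j\le n$, let
$L_{\uxi,j}(q)$ be the least $t$ such that $j$ linearly independent points
$\ux\in K^n$ satisfy
\[
 H(\ux)\le e^t \et D_\uxi(\ux)\le e^{t-q}.
\]
Define $L^*_{\uxi,j}(q)$ likewise with $D^*_\uxi$. These are the components of
two maps $\uL_\uxi$ and $\uL^*_\uxi$ from $[0,\infty)$ to $\bR^n$.

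\subsection{The $n$-systems}
Consider a continuous map $\uP=(P_1,\dots,P_n)$ from $[0,\infty)$ to $\bR^n$
such that:
\begin{itemize}
\item[(S1)] $0\le P_1(q)\le\cdots\le P_n(q)$ and $P_1(q)+\cdots+P_n(q)=q$ for
all $q\ge0$;
\item[(S2)] $[0,\infty)$ is cut by a locally finite set into intervals, called
\emph{pieces}, on each of which $\uP$ is affine and its non-constant
components are all equal.
\end{itemize}
On a piece, we say that the non-constant components \emph{rise}, and we denote
their common value by $\gamma$. It is strictly increasing on the piece. At a
cutting point we define $\gamma$ by continuity from the left. We call $\uP$ a
\emph{generalized $n$-system} if moreover
\begin{itemize}
\item[(S3)] $\gamma$ has no upward jump: $\gamma(q^+)\le\gamma(q)$ for all $q>0$.
\end{itemize}
It is an \emph{$n$-system} if, in addition, only one component rises on each
piece. Its \emph{dual} is then $\uP^*(q)=(q-P_n(q),\dots,q-P_1(q))$.

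These are the notions of \cite[\S4]{R2016}. The equivalent definition of an
$n$-system in \cite[\S2.6]{PR2023} is phrased in terms of the union of the
graphs of the $P_j$. The switch numbers there are $0$ and the jumps of
$\gamma$, and the segments of slope $1$ form the graph of $\gamma$.

\subsection{Main result}
For a non-zero $\uxi\in K_w^n$ and an $n$-system $\uP$, put
\[
 \Delta(\uxi,\uP)=\sup_{q\ge0}\norm{\uL_\uxi(q)-\uP(q)}
 \et
 \Delta^*(\uxi,\uP)=\sup_{q\ge0}\norm{\uL^*_\uxi(q)-\uP^*(q)}.
\]

\begin{thmA}[Po\"els and Roy]
There is a constant $c=c(K,w,n)$ with the following properties.
\begin{itemize}
\item[(i)] For each non-zero $\uxi\in K_w^n$, some $n$-system $\uP$ satisfies
$\Delta(\uxi,\uP)\le c$ and $\Delta^*(\uxi,\uP)\le c$.
\item[(ii)] For each $n$-system $\uP$, some non-zero $\uxi\in K_w^n$ satisfies
the same two inequalities.
\item[(iii)] For any $\uxi$ and $\uP$, each of $\Delta(\uxi,\uP)$ and
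$\Delta^*(\uxi,\uP)$ exceeds the other by at most $c$.
\end{itemize}
\end{thmA}

The applications to extension of scalars (Theorems B and C of \cite{PR2023})
are not revisited here.

\subsection{Outline of the paper}
Section \ref{sec:metric} attaches to each subspace $V$ a trajectory
$q\mapsto h_q(V)$, with slope $0$ up to a time $\tau(V)$ and slope $1$
afterwards. Section \ref{sec:adelic} collects the consequences of Minkowski's
theorem, among them part (iii). After this, only $\Delta$ needs to be bounded.
Section \ref{sec:comb} rounds generalized $n$-systems to $n$-systems with long
pieces. Part (i) is proved in Section \ref{sec:points}.

For part (ii), we cut the graph of each sum $P_1+\cdots+P_j$ into convex arcs,
and realize each arc as the trajectory of a subspace of dimension $j$. Section
\ref{sec:constr} shows how to pass from one subspace to the next. In Section
\ref{sec:converse}, a forward induction gives all the subspaces the right
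height, and a backward induction shows that they have the right $\tau$.

\section{Local metric estimates}
\label{sec:metric}

A basis $(\uu_1,\dots,\uu_j)$ of a subspace of $K_v^m$ is \emph{orthonormal}
if $\norm{\sum a_i\uu_i}_v=\norm{(a_1,\dots,a_j)}_v$ for all $a_i\in K_v$. Then
$\norm{\uu_1\wedge\cdots\wedge\uu_j}_v=1$. Every subspace has such a basis, and
it extends to an orthonormal basis of any larger subspace. This is the
Gram--Schmidt process if $v\mid\infty$. Otherwise it holds because a subspace
meets $\cO_v^m$ in a direct summand, $\cO_v$ being the valuation ring.

Write $\dist_v(\uy,V)=\min_{\uz\in V}\norm{\uy-\uz}_v$ for a subspace $V$ of
$K_v^m$. If $\uX$ is the exterior product of a basis of $V$, computing in an
orthonormal basis gives
\begin{equation}
\label{eq:base}
 \norm{\uX\wedge\uy}_v=\norm{\uX}_v\dist_v(\uy,V).
\end{equation}
For a subspace $V$ of $K^n$, we write $V_v$ for its span over $K_v$, and
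$\dist_v(\uy,V)$ for $\dist_v(\uy,V_v)$. Given a unit vector $\uxi\in K_w^n$
and $q\ge0$, we put
\begin{gather*}
 \sigma(V)=\max\{|\ux\cdot\uxi|_w\,;\,\ux\in V_w,\ \norm{\ux}_w\le1\},
 \qquad \tau(V)=-\kappa_w\log\sigma(V),\\
 h_q(V)=h(V)+\max\{0,\,q-\tau(V)\}.
\end{gather*}
The number $\tau(V)\in[0,\infty]$ does not increase when $V$ grows. We have
$\tau(0)=\infty$ and $\tau(K^n)=0$, so $h_q(0)=0$ and $h_q(K^n)=q$. For a line,
\begin{equation}
\label{eq:line}
 h_q(K\ux)=\max\{\log H(\ux),\,q+\log D_\uxi(\ux)\}.
\end{equation}

The first lemma is the familiar submodularity of the height (see
\cite{St1976,Gr1984,SV1990}), for a twisted norm at $w$.

\begin{lemma}
\label{lem:sub}
There is a constant $c_1>0$ such that, for all $\uxi$, all $q\ge0$ and all
subspaces $V,V'$ of $K^n$,
\[
 h_q(V\cap V')+h_q(V+V')\le h_q(V)+h_q(V')+c_1.
\]
In particular, for a subspace $U$ and a point $\ux\in K^n\setminus U$,
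\begin{equation}
\label{eq:hadamard}
 h_q(K\ux)\ge h_q(U+K\ux)-h_q(U)-c_1.
\end{equation}
\end{lemma}

\begin{proof}
Choose $T\in K_w$ with $\kappa_w\log|T|_w=q+O(1)$, and embed $K_w^n$ in
$K_w^{n+1}$ by $\iota(\ux)=(\ux,T\,\ux\cdot\uxi)$. If $\dim V=j\ge1$, then $V_w$
has an orthonormal basis with $\uu_i\cdot\uxi=0$ for $2\le i\le j$. Then
$\sigma(V)=|\uu_1\cdot\uxi|_w$, and \eqref{eq:base} gives
\[
 \norm{\iota\uu_1\wedge\cdots\wedge\iota\uu_j}_w
 =\norm{(1,T\,\uu_1\cdot\uxi)}_w\asymp\max\{1,|T|_w\,\sigma(V)\}.
\]
So, up to $O(1)$, the number $h_q(V)$ is the logarithmic height of $V$ computed
with the norm at $w$ pulled back through $\iota$.

Take a basis of $V\cap V'$ with exterior product $\uX$. Extend it to bases of
$V$ and of $V'$, with products $\uX\wedge\uY$ and $\uX\wedge\uZ$. Then
$\uX\wedge\uY\wedge\uZ$ is the product of a basis of $V+V'$. The distance to a
subspace does not increase when the subspace grows. Applying \eqref{eq:base}
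to the successive factors of $\uZ$, we thus get
\[
 \frac{\norm{\uX\wedge\uY\wedge\uZ}_v}{\norm{\uX\wedge\uY}_v}
 \le\frac{\norm{\uX\wedge\uZ}_v}{\norm{\uX}_v}
\]
at each place, and also at $w$ after applying $\iota$. It remains to sum the
logarithms with the weights $\kappa_v$.
\end{proof}

\begin{lemma}
\label{lem:angle}
Let $V$ and $V'$ be hyperplanes of a subspace $W$ of $K^n$, and let
$\epsilon\le1$ be the maximum of $\dist_w(\ux,V')$ on the unit ball of $V_w$.
Then, for each $\uxi$,
\[
 |\sigma(V)-\epsilon\,\sigma(W)|\le2\sigma(V').
\]
\end{lemma}

\begin{proof}
Extend an orthonormal basis of $V'_w$ by a vector $\uu$ to one of $W_w$, and
put $s=|\uu\cdot\uxi|_w$. A point of the unit ball of $W_w$ has the form
$\ux=\ux'+a\uu$ with $\ux'\in V'_w$, $\norm{\ux'}_w\le1$ and
$|a|_w=\dist_w(\ux,V')$. So $|\ux\cdot\uxi|_w$ differs from $s\dist_w(\ux,V')$
by at most $\sigma(V')$. Taking maxima over the unit balls of $W_w$ and $V_w$,
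we find that $|\sigma(W)-s|$ and $|\sigma(V)-\epsilon s|$ are both at most
$\sigma(V')$.
\end{proof}

\section{Adelic geometry of numbers}
\label{sec:adelic}

Let $K_\bA$ be the ring of ad\`eles of $K$, with a fixed Haar measure. A
\emph{convex body} of $K_\bA^m$ is a product $\cC=\prod_v\cC_v$ of compact
neighborhoods of $0$ in the spaces $K_v^m$, subject to the following
conditions. For $v\mid\infty$, the set $\cC_v$ is convex and stable under
scalars of absolute value at most $1$. For $v\nmid\infty$, it is an
$\cO_v$-module, equal to $\cO_v^m$ for almost all $v$. For $\lambda>0$, the
body $\lambda\cC$ is obtained by dilating the archimedean factors. Let
$\lambda_j(\cC)$ be the least $\lambda$ for which $\lambda\cC$ contains $j$
linearly independent points of $K^m$.

\begin{theorem}[{McFeat \cite{Mc1971}; Bombieri and Vaaler \cite[Theorem 3]{BV1983}}]
\label{thm:mink}
The product $(\lambda_1(\cC)\cdots\lambda_m(\cC))^d\vol(\cC)$ is bounded above
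in terms of $K$ and $m$ only.
\end{theorem}

\begin{lemma}
\label{lem:sum}
For all $\uxi$ and $q\ge0$, we have
\[
 \sum_{j=1}^nL_{\uxi,j}(q)\le q+O(1)
 \et
 \sum_{j=1}^nL^*_{\uxi,j}(q)\le(n-1)q+O(1).
\]
\end{lemma}

\begin{proof}
Let $\cC$ be the product of the unit balls of the $K_v^n$, cut at $w$ by the
condition $|\ux\cdot\uxi|_w\le e^{-q/\kappa_w}$. In a suitable orthonormal
basis this bears on one coordinate, so $\vol(\cC)\asymp e^{-qd}$. A non-zero
point of $K^n\cap\lambda\cC$ has $H(\ux)\le\lambda$ and
$D_\uxi(\ux)\le\lambda e^{-q}$. Hence $L_{\uxi,j}(q)\le\log\lambda_j(\cC)$, and
Theorem \ref{thm:mink} gives the first estimate. For the second, use the
condition $\norm{\ux\wedge\uxi}_w\le e^{-q/\kappa_w}$ instead. It bears on
$n-1$ coordinates, so the volume is $\asymp e^{-(n-1)qd}$.
\end{proof}

Thus it is enough to bound the minima from below.

\begin{cor}
\label{cor:crit}
Let $q,\eta\ge0$ and let $p_1,\dots,p_n$ be real numbers with sum $q$. Suppose
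that, for each $j$, there is a subspace $U$ of dimension less than $j$ such
that $h_q(K\ux)\ge p_j-\eta$ for all $\ux\in K^n\setminus U$. Then
$|L_{\uxi,j}(q)-p_j|\le n\eta+O(1)$ for each $j$.
\end{cor}

\begin{proof}
Among $j$ independent points, one lies outside $U$. By \eqref{eq:line}, the
numbers $L_{\uxi,j}(q)-p_j+\eta$ are therefore non-negative. By Lemma
\ref{lem:sum}, their sum is at most $n\eta+O(1)$.
\end{proof}

Part (iii) of Theorem A follows at once from the next result, whose proof is
Mahler's duality argument \cite{Ma1939}.

\begin{proposition}
\label{prop:dual}
We have $L_{\uxi,j}(q)+L^*_{\uxi,n+1-j}(q)=q+O(1)$ for all $\uxi$, $q$ and $j$.
\end{proposition}

\begin{proof}
Put $t=L_{\uxi,j}(q)$ and $t^*=L^*_{\uxi,n+1-j}(q)$. These are realized by $j$
independent points $\ux$ and by $n+1-j$ independent points $\uy$. As
$j+(n+1-j)>n$, one such pair has $\ux\cdot\uy\ne0$. Write $\uy=a\uxi+\uy'$ with
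$|a|_w\le\norm{\uy}_w$ and $\norm{\uy'}_w=\norm{\uy\wedge\uxi}_w$. Then
\[
 |\ux\cdot\uy|_w\le|\ux\cdot\uxi|_w\norm{\uy}_w+\norm{\ux}_w\norm{\uy\wedge\uxi}_w,
\]
while $|\ux\cdot\uy|_v\le\norm{\ux}_v\norm{\uy}_v$ for $v\ne w$. The product
formula gives
\[
 1\le2\max\{D_\uxi(\ux)H(\uy),\,H(\ux)D^*_\uxi(\uy)\}\le2e^{t+t^*-q}.
\]
So $t+t^*\ge q-\log2$ for each $j$. By Lemma \ref{lem:sum}, the sum over $j$ of
the left-hand sides is at most $nq+O(1)$, and the result follows.
\end{proof}

We also need a standard form of strong approximation (compare
\cite[Theorem 3]{Ma1964} and \cite[\S15]{Ca1967}).

\begin{lemma}
\label{lem:approx}
Let $(\beta_v)\in K_\bA$. Let $(r_v)$ be positive numbers, almost all equal to
$1$, with $r_v\in|K_v^*|_v$ for $v\ne w$ and $\prod_vr_v^{\kappa_v}\ge1$. Then
there is $\alpha\in K$ with
\[
 |\alpha-\beta_v|_v\le r_v\quad(v\ne w)
 \et
 |\alpha-\beta_w|_w\asymp r_w.
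\]
\end{lemma}

\begin{proof}
Since $K_\bA/K$ is compact \cite[\S14]{Ca1967}, there is a fixed id\`ele
$(t_v)$ such that every ad\`ele is congruent modulo $K$ to some $(x_v)$ with
$|x_v|_v\le|t_v|_v$ for all $v$. Let $(s_v)$ be an id\`ele with
$\prod_v|s_v|_v^{\kappa_v}\ge c_0$. If the constant $c_0$ is large enough,
Theorem \ref{thm:mink} with $m=1$ gives $\zeta\in K^*$ with
$|\zeta|_v\le|s_v/t_v|_v$ for all $v$. Reducing $(\beta'_v/\zeta)$ modulo $K$
and multiplying by $\zeta$, we see that for any ad\`ele $(\beta'_v)$ there is
$\alpha\in K$ with $|\alpha-\beta'_v|_v\le|s_v|_v$ for all $v$.

For $v\ne w$, take $|s_v|_v=r_v$ and $\beta'_v=\beta_v$. At $w$, take
$\beta'_w=\beta_w+\theta$, where $s_w,\theta\in K_w$ satisfy
$c_0^{1/\kappa_w}r_w\le|s_w|_w\le|\theta|_w/2\ll r_w$. Then
$|\alpha-\beta_w|_w\asymp|\theta|_w\asymp r_w$.
\end{proof}

\section{A combinatorial result}
\label{sec:comb}

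We say that an $n$-system has \emph{step} $\mu$ if it is affine on
$[i\mu,(i+1)\mu]$ for each integer $i\ge0$. Such systems are obtained by taking
integer parts.

\begin{lemma}
\label{lem:round}
Let $\uP$ be a generalized $n$-system and let $\mu>0$. There is an $n$-system
$\uR$ of step $\mu$ with $|R_j(q)-P_j(q)|\le n\mu$ for all $j$ and $q$.
\end{lemma}

\begin{proof}
By rescaling, we may assume that $\mu=1$. For an integer $m\ge1$, say that the
\emph{event} $(j,m)$ occurs at time $q$ if $q$ is the least number with
$P_j(q)=m$. Then $P_j$ rises just before $q$, so $\gamma(q)=m$. Conversely,
some event occurs at each time $q>0$ at which $\gamma(q)$ is an integer.

List the events as $(j_1,m_1),(j_2,m_2),\dots$, in the order of their times
$t_1\le t_2\le\cdots$, and list simultaneous events by decreasing $j$. The
number of events up to time $q$ is $\sum_j\lfloor P_j(q)\rfloor>q-n$, so the
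list is infinite. Let $\uR(0)=0$. On $[i-1,i]$, let $R_{j_i}$ have slope $1$,
so that it rises from $m_i-1$ to $m_i$, and keep the other components constant.
For $j<n$, an event $(j,m)$ is always preceded in the list by $(j+1,m)$. Hence
$R_j\le R_{j+1}$, and $\uR$ satisfies (S1) and (S2).

Condition (S3) for $\uR$ says that $m_{i+1}\le m_i+1$. If this fails, then
$\gamma(t_i)<m_i+1<\gamma(t_{i+1})$. Since $\gamma$ has no upward jump, it takes
the value $m_i+1$ strictly between $t_i$ and $t_{i+1}$. An event then occurs
between two consecutive events, which is absurd.

Finally, given $q$, let $i$ be the number of events up to time $q$. Then
$R_j(i)=\lfloor P_j(q)\rfloor$ and $i\le q<i+n$. So both $R_j(q)$ and $P_j(q)$
lie in $[R_j(i),R_j(i)+n]$.
\end{proof}

\section{From points to $n$-systems}
\label{sec:points}

Fix a unit vector $\uxi\in K_w^n$. For a subspace $V$ of $K^n$ of dimension
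$j$, put
\[
 f_q(V)=h_q(V)+c_1j(n-j)\ge0.
\]
Let $\Pi_q$ be the largest convex function on $[0,n]$ with
$\Pi_q(\dim V)\le f_q(V)$ for all $V$. Its graph is a polygon from $(0,0)$ to
$(n,q)$, and $\Pi_q\ge0$. Its slopes
\[
 P_j(q)=\Pi_q(j)-\Pi_q(j-1)\quad(1\le j\le n)
\]
therefore satisfy (S1). We say that $V$ is \emph{extremal} at $q$ if
$f_q(V)=\Pi_q(\dim V)$. Each vertex of the polygon comes from an extremal
subspace, and $0$ and $K^n$ are always extremal.

\begin{lemma}
\label{lem:chain}
The subspaces that are extremal at $q$ are totally ordered by inclusion.
\end{lemma}

\begin{proof}
Let $V$ and $V'$ be extremal, with neither containing the other. Write their
dimensions as $m+r$ and $m+s$, where $m=\dim(V\cap V')$ and $r,s\ge1$. In
passing from the pair $(V,V')$ to $(V\cap V',V+V')$, the sum of the terms
$c_1j(n-j)$ drops by $2rsc_1>c_1$. So Lemma \ref{lem:sub} gives
\[
 \Pi_q(m)+\Pi_q(m+r+s)\le f_q(V\cap V')+f_q(V+V')<\Pi_q(m+r)+\Pi_q(m+s),
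\]
contrary to the convexity of $\Pi_q$.
\end{proof}

Consequently, if $U\subset W$ are consecutive extremal subspaces at $q$, then
\begin{equation}
\label{eq:slope}
 P_j(q)=\frac{f_q(W)-f_q(U)}{\dim W-\dim U}\qquad(\dim U<j\le\dim W).
\end{equation}

\begin{proposition}
\label{prop:points}
The map $\uP=(P_1,\dots,P_n)$ is a generalized $n$-system, and
$\uL_\uxi=\uP+O(1)$.
\end{proposition}

\begin{proof}
Coordinate subspaces have $f_q\le q+c_1n^2$. So, for $q\le Q$, a subspace with
$h(V)>Q+c_1n^2$ is not extremal and has no effect on $\Pi_q$. Only finitely
many subspaces remain, and $\Pi_q(j)$ is the minimum of finitely many fixed
convex combinations of their functions $f_q(V)$. Thus $\uP$ is continuous, and
we can cut $[0,\infty)$ into bounded pieces on which $\uP$ and the relevant
functions $f_q(V)$ are affine. The same subspaces are then extremal at all
interior points of a piece, and they remain extremal at its end points.

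Consider the chain of these subspaces for a piece $[q_1,q_2]$. Each member $V$
has either $\tau(V)\ge q_2$, and $f_q(V)$ has slope $0$, or $\tau(V)\le q_1$,
and $f_q(V)$ has slope $1$. Along the chain, $\tau$ is non-increasing from
$\infty$ to $0$. So there is exactly one pair of consecutive members
$U\subset W$ at which the slope changes. By \eqref{eq:slope}, the rising
components are the $P_j$ with $\dim U<j\le\dim W$, and they are equal. This
proves (S2).

Let $U'\subset W'$ be the corresponding pair for the next piece. Both $W$ and
$U'$ are extremal at $q_2$, and $\tau(W)<q_2<\tau(U')$. So $W\not\subseteq U'$,
and Lemma \ref{lem:chain} gives $\dim U'<\dim W$. This proves (S3), since
\[
 \gamma(q_2^+)=P_{\dim U'+1}(q_2)\le P_{\dim W}(q_2)=\gamma(q_2).
\]

Finally, fix $q$ and $j$, and let $U$ be the largest extremal subspace at $q$
of dimension less than $j$. For $\ux\notin U$, \eqref{eq:hadamard} and
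\eqref{eq:slope} give
\[
 h_q(K\ux)\ge f_q(U+K\ux)-f_q(U)-O(1)\ge P_{\dim U+1}(q)-O(1)=P_j(q)-O(1).
\]
We conclude by Corollary \ref{cor:crit}.
\end{proof}

Together with Lemma \ref{lem:round} for $\mu=1$ and Proposition
\ref{prop:dual}, this proves part (i) of Theorem A.

\section{Construction of flags}
\label{sec:constr}

The next lemma replaces a member $V$ of a flag by a subspace $V'$ of prescribed
height. The point is that $V'$ is chosen before $\uxi$ is known.

\begin{lemma}
\label{lem:exchange}
There is a constant $c_2>0$ with the following property. Let
$U\subset V\subset W$ be subspaces of $K^n$ of dimensions $j-1$, $j$, $j+1$,
and let $t$ be a real number with
\[
 t\ge h(V) \et \delta:=t+h(V)-h(U)-h(W)\ge0.
\]
Then there is a subspace $V'$ of dimension $j$ with $U\subset V'\subset W$ such
that
\begin{itemize}
\item[(1)] $|h(V')-t|\le c_2$;
\item[(2)] for each unit vector $\uxi\in K_w^n$ with $\tau(W)<\infty$ and
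$\tau(V')\ge\tau(W)+\delta+c_2$, we have $|\tau(V)-\tau(W)-\delta|\le c_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $V=U+K\ux$ and $W=V+K\uy$. For each place $v$, extend an orthonormal
basis of $U_v$ by a vector $\uu_v$ to one of $V_v$, and then by a vector
$\uu'_v$ to one of $W_v$. Modulo $U_v$, we have
\[
 \ux\equiv a_v\uu_v \et \uy\equiv\beta_va_v\uu_v+b_v\uu'_v,
\]
with $a_v,b_v\in K_v^*$ and $\beta_v\in K_v$. By \eqref{eq:base}, we have
$|a_v|_v=|b_v|_v=1$ and $|\beta_v|_v\le1$ for almost all $v$, and
\[
 \sum_v\kappa_v\log|a_v|_v=h(V)-h(U),\qquad
 \sum_v\kappa_v\log|b_v|_v=h(W)-h(V).
\]
Put $\rho=e^{\delta/\kappa_w}\ge1$. Let $r_v=|b_v/a_v|_v$ for $v\ne w$, and
$r_w=\rho\,|b_w/a_w|_w$. Then $\sum_v\kappa_v\log r_v=t-h(V)\ge0$. Take
$\alpha\in K$ as in Lemma \ref{lem:approx}, and set
\[
 \uz=\uy-\alpha\ux,\qquad V'=U+K\uz.
\]
We have $\dist_v(\uz,U)=|b_v|_vN_v$, where
$N_v=\norm{(1,(\alpha-\beta_v)a_v/b_v)}_v$. By the choice of $\alpha$, we get
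$N_w\asymp\rho$. For $v\ne w$, we get $N_v=1$ if $v\nmid\infty$, and
$1\le N_v\le\sqrt2$ otherwise. So \eqref{eq:base} gives
\[
 h(V')=h(U)+h(W)-h(V)+\delta+O(1)=t+O(1),
\]
which is (1).

Since $U\subset V'$, the number $\epsilon$ of Lemma \ref{lem:angle} is
$\dist_w(\uu_w,V')$. If $\uX$ is the product of a basis of $U$, we thus have
\[
 \epsilon=\frac{\norm{\uX\wedge\uz\wedge\uu_w}_w}{\norm{\uX\wedge\uz}_w}
 =\frac{|b_w|_w}{\dist_w(\uz,U)}=\frac1{N_w}\asymp\frac1\rho .
\]
If $c_2$ is large enough, the hypothesis of (2) therefore implies
$\sigma(V')\le\epsilon\,\sigma(W)/4$. Lemma \ref{lem:angle} then gives
$\sigma(V)\asymp\sigma(W)/\rho$, with constants that do not depend on $c_2$.
This means that $\tau(V)=\tau(W)+\delta+O(1)$.
\end{proof}

The construction will start from a flag whose heights form a sufficiently
concave sequence. This is what keeps $\delta$ non-negative in spite of the
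errors in (1).

\begin{lemma}
\label{lem:initial}
There is a flag $F_0\subset\cdots\subset F_n$ whose heights $g_j=h(F_j)$
satisfy $2g_j-g_{j-1}-g_{j+1}\ge3c_2$ for $0<j<n$.
\end{lemma}

\begin{proof}
Let $m\ge1$ be an integer and let $(\ue_1,\dots,\ue_n)$ be the canonical basis.
For $j<n$, let $F_j$ be spanned by the points $\ue_i+m^{n-i}\ue_{i+1}$ with
$1\le i\le j$. The non-zero Pl\"ucker coordinates of their product are the
integers $\prod_{i=r}^jm^{n-i}$ with $1\le r\le j+1$, the last one being $1$.
Hence $g_j-g_{j-1}=(n-j)\log m+O(1)$ for $0<j<n$, while $g_n-g_{n-1}\le0$. Any
large $m$ will do.
\end{proof}

\section{From $n$-systems to points}
\label{sec:converse}

Fix a flag as in Lemma \ref{lem:initial}, and put
\[
 G=\max_{0<j<n}(2g_j-g_{j-1}-g_{j+1}),\qquad E=G+4c_2,\qquad \mu=nE.
\]
These numbers, like the $g_j$, depend only on $K$, $w$ and $n$. We first treat
the systems for which the construction is finite.

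\begin{proposition}
\label{prop:finite}
Let $\uR$ be an $n$-system of step $\mu$ whose components $R_1,\dots,R_{n-1}$
are eventually constant. Then there is a unit vector $\uxi\in K_w^n$ with
$\uL_\uxi=\uR+O(1)$.
\end{proposition}

\begin{proof}
Put $M_j=R_1+\cdots+R_j$ for $0\le j\le n$. These functions have slopes $0$ and
$1$, and $M_{j+1}$ has slope $1$ wherever $M_j$ does. Call $(p,j)$ a
\emph{peak} if the slope of $M_j$ drops from $1$ to $0$ at $p$. There are
finitely many peaks, and they have $0<j<n$. At a peak, the index of the rising
component passes from a value $\le j$ to a value $>j$. So (S1) and (S3) give
$R_j(p)=R_{j+1}(p)$, that is,
\begin{equation}
\label{eq:peak}
 2M_j(p)=M_{j-1}(p)+M_{j+1}(p).
\end{equation}

The peaks $(p,j)$ cut the graph of $M_j$ into \emph{arcs}. Along an arc $A$,
\[
 M_j(q)=a(A)+\max\{0,\,q-b(A)\},
\]
where $a(A)$ is the initial ordinate of $A$, and $b(A)$ is the abscissa where
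its slope becomes $1$ (or $\infty$ if there is none). The first arc of each
$M_j$ has $a=0$. The last arc has $b=\infty$ if $j<n$, and the only arc of
$M_n$ has $a=b=0$. We will attach to each arc $A$ of $M_j$ a subspace $V_A$ of
dimension $j$, and then choose $\uxi$, so that
\begin{gather}
 |h(V_A)-a(A)-g_j|\le c_2, \label{eq:h}\\
 b(A)-(n-j)E\le\tau(V_A)\le b(A)+(n-j)E. \label{eq:tau}
\end{gather}

\medskip
$\mathbf{1}^\circ$ \emph{The heights.}
We go through the peaks $(p,j)$ in lexicographic order. At each stage, every
$M_j$ has one \emph{current} arc, and the subspaces attached to the current
arcs form a flag. We start with the first arcs and the flag $(F_j)$, for which
\eqref{eq:h} holds.

At the peak $(p,j)$, the current arc $A$ of $M_j$ is replaced by the next one
$A'$. Let $B$ and $C$ be the current arcs of $M_{j-1}$ and $M_{j+1}$. In view
of the ordering, $B$ covers a right neighborhood of $p$, where it has slope
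$0$, and $C$ covers a left neighborhood of $p$, where it has slope $1$. Thus
\begin{gather*}
 M_{j-1}(p)=a(B),\qquad M_{j+1}(p)=a(C)+p-b(C),\\
 M_j(p)=a(A')=a(A)+p-b(A).
\end{gather*}
Substituting in \eqref{eq:peak}, we obtain
\begin{equation}
\label{eq:identity}
 a(A')+a(A)-a(B)-a(C)=b(A)-b(C)\ge0,
\end{equation}
where the inequality holds because $M_{j+1}$ has slope $1$ on $[b(A),p]$. As
$\uR$ has step $\mu$, we also have
\begin{equation}
\label{eq:gap}
 b(A)\le p-\mu \et b(A')\ge p+\mu.
\end{equation}

We apply Lemma \ref{lem:exchange} to $V_B\subset V_A\subset V_C$ with
$t=a(A')+g_j$. By \eqref{eq:h} and \eqref{eq:gap}, we have
$t-h(V_A)\ge p-b(A)-c_2\ge0$. By \eqref{eq:h} and \eqref{eq:identity}, the
number $\delta$ differs by at most $3c_2$ from
$b(A)-b(C)+2g_j-g_{j-1}-g_{j+1}$. Hence
\begin{equation}
\label{eq:delta}
 0\le\delta-(b(A)-b(C))\le G+3c_2,
\end{equation}
and in particular $\delta\ge0$. So the lemma applies, and we take for $V_{A'}$
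the subspace that it provides. We again have a flag, and \eqref{eq:h} holds
for $A'$.

\medskip
$\mathbf{2}^\circ$ \emph{The point $\uxi$.}
Let $\uxi\in K_w^n$ be a unit vector with $\ux\cdot\uxi=0$ for all $\ux$ in the
hyperplane of the final flag. The proper subspaces in this flag have
$\tau=\infty$, and $\tau(K^n)=0$. So \eqref{eq:tau} holds for the last arcs.

We now undo the replacements in reverse order. Suppose that \eqref{eq:tau}
holds for the arcs that are current just after the peak $(p,j)$. With the
above notation, these include $A'$ and $C$, and we must prove \eqref{eq:tau}
for $A$. From \eqref{eq:tau} for $C$ and \eqref{eq:delta}, we see that
$\tau(V_C)$ is finite and
\[
 |\tau(V_C)+\delta-b(A)|\le(n-j-1)E+G+3c_2=(n-j)E-c_2.
\]
From \eqref{eq:tau} for $A'$ and \eqref{eq:gap}, we then get
\[
 \tau(V_{A'})\ge b(A)+2\mu-nE=b(A)+nE\ge\tau(V_C)+\delta+c_2.
\]
So Lemma \ref{lem:exchange}\,(2) gives $|\tau(V_A)-\tau(V_C)-\delta|\le c_2$.
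It follows that $|\tau(V_A)-b(A)|\le(n-j)E$, as required.

\medskip
$\mathbf{3}^\circ$ \emph{The minima.}
Fix $q\ge0$, and let $V_0\subset\cdots\subset V_n$ be the flag reached after all
the peaks $(p,j)$ with $p\le q$. The current arcs then lie above $q$. So
\eqref{eq:h} and \eqref{eq:tau} give $h_q(V_j)=M_j(q)+O(1)$ for each $j$. A
point $\ux\in K^n\setminus V_{j-1}$ lies in $V_m\setminus V_{m-1}$ for some
$m\ge j$, and \eqref{eq:hadamard} yields
\[
 h_q(K\ux)\ge h_q(V_m)-h_q(V_{m-1})-c_1=R_m(q)+O(1)\ge R_j(q)-O(1).
\]
We conclude by Corollary \ref{cor:crit}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem A\,(ii)}]
Let $\uP$ be an $n$-system. By Lemma \ref{lem:round}, there is an $n$-system
$\uR$ of step $\mu$ with $\uR=\uP+O(1)$. Since $R_n(q)\ge q/n$, there are
infinitely many integers $N$ such that $R_n$ rises on $[(N-1)\mu,N\mu]$. For
each of them, keep $\uR$ unchanged on $[0,N\mu]$ and let the last component
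rise forever afterwards. Proposition \ref{prop:finite} applies to the
resulting $n$-system. It gives a unit vector $\uxi_N$ with
$\uL_{\uxi_N}=\uP+O(1)$ on $[0,N\mu]$, uniformly in $N$.

The unit sphere of $K_w^n$ is compact, so the sequence $(\uxi_N)$ has a cluster
point $\uxi$ on it. Given $q\ge0$, choose $N$ with $N\mu\ge q$ and
$\norm{\uxi-\uxi_N}_w\le e^{-q/\kappa_w}$. For each non-zero $\ux\in K^n$, we
then have
\[
 D_\uxi(\ux)\le2\max\{D_{\uxi_N}(\ux),\,e^{-q}H(\ux)\},
\]
and the same with $\uxi$ and $\uxi_N$ exchanged. Hence
$|L_{\uxi,j}(q)-L_{\uxi_N,j}(q)|\le\log2$ for each $j$. This shows that
$\Delta(\uxi,\uP)=O(1)$, and Proposition \ref{prop:dual} gives
$\Delta^*(\uxi,\uP)=O(1)$.
\end{proof}

\end{document}
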